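\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\hT}{\widehat T_{\mathrm{poly}}}
\newcommand{\hR}{\widehat R}
\newcommand{\hP}{\widehat P}
\newcommand{\CC}{\mathrm C}
\newcommand{\DD}{\mathrm D}
\newcommand{\hD}{\widehat{\mathrm D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
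\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title{Formality for families of branes in a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Deformation quantization; branes; $A_\infty$-categories; $L_\infty$-morphisms; Hochschild cohomology}

\begin{abstract}
We extend the two-brane formality theorem of Calaque, Felder, Ferrario and Rossi from two linear subspaces to any countable family of closed submanifolds of a smooth manifold, with no condition on their intersections. The submanifolds are the objects of an $A_\infty$-category whose Hochschild complex receives an $L_\infty$-quasi-isomorphism from the poly-vector fields on the formal neighbourhood of the family. On each object this morphism is the one of Cattaneo and Felder. As a consequence, every Poisson manifold has a curved $A_\infty$-category of branes. Examples show that the structure maps cannot in general be local and that countability cannot be dropped.
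\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}
The Poisson sigma model suggests that any collection of submanifolds (branes) of a Poisson manifold is the set of objects of a possibly curved $A_\infty$-category; see \cite{CF-br} and \cite[\S1.2]{CFFR}. This category should come from an extension of Kontsevich's formality theorem \cite{K}. For one brane, the extension is the relative formality theorem of Cattaneo and Felder \cite{CF}. For two linear subspaces of a vector space, with morphisms in one direction only, it is the main theorem of Calaque, Felder, Ferrario and Rossi \cite{CFFR}, which followed work of Shoikhet \cite{Sh}.

The later work on the two-brane theorem that we know of stays in the linear setting \cite{FRW,CRT,W,Col}. Three affine branes are used in Lie theory in \cite{CT,CRT}. Propagators for any number of coordinate subspaces are computed in \cite{Fe}; from four branes on they have zero modes, and the difficulty of this case is noted in \cite[\S8]{Ca}. The globalization of the two-brane construction is proposed in \cite[\S6]{CF-br}. In this paper we remove the restrictions on the number of branes, on their shape and on the direction of the morphisms.

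\subsection{Families of branes}
Let $M$ be a smooth manifold, $R=C^\infty(M)$, and let $(C_i)_{i\in S}$ be a family of closed submanifolds. We put
\[
\cO_i=C^\infty(C_i),\qquad A_i=\Gamma(C_i,\wedge \mathrm NC_i).
\]
The family is \emph{of countable type} if there are finite unions of branes $Z_1\subset Z_2\subset\cdots$ such that each $C_i$ lies in some $Z_n$. Countable families are of countable type. So is every family containing $M$, for instance the family of all closed submanifolds.

Let $\fm_Z\subset R$ be the ideal of functions vanishing to infinite order on $Z$. The functions and the poly-vector fields on the formal neighbourhood of the family are
\[
\hR=\varprojlim R/\fm_{Z},\qquad \hT=\hR\otimes_R\Tp(M),
\]
where $Z$ runs over the finite unions of branes. For a locally finite family these are the Whitney jets along $\bigcup C_i$. For a single brane $C$ we write $\Tp(M,C)$ in place of $\hT$, and we let $\mathrm r_i\colon\hT\to\Tp(M,C_i)$ be the restriction.

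We denote by $\CC(\cA)$ the DG Lie algebra of continuous Hochschild cochains of an $A_\infty$-category $\cA$. The theorem of \cite{CF} provides \emph{relative formality morphisms} $\cU_i\colon\Tp(M,C_i)\to\CC(A_i)$. They depend on tubular neighbourhoods and connections, see Definition~\ref{d-rel}. These choices are made independently for each $i$.

If $\preceq$ is a total preorder on the objects of $\cA$, then $\cA^\preceq$ is the subcategory in which the space $\cA_{ij}$ of morphisms from $j$ to $i$ is replaced by $0$ unless $i\preceq j$.

\subsection{Formality theorem}
\begin{Thm}\label{t-main}
Let $(C_i)_{i\in S}$ be a family of closed submanifolds of $M$ of countable type, with relative formality morphisms $\cU_i$. There are a flat $A_\infty$-category $\cB$ with set of objects $S$ and an $L_\infty$-morphism $\cU\colon\hT\to\CC(\cB)$ with the following properties.
\begin{itemize}
\item[$i)$] The $A_\infty$-algebra $\cB_{ii}$ is $A_i$, with the wedge product as its only operation. The cohomology of $\cB_{ij}$ is $\Ext_R(\cO_j,\cO_i)$, and composition induces the Yoneda product.
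\item[$ii)$] If $C_i$ and $C_j$ meet cleanly along $Y$, of codimension $c$ in $C_i$, then $\cB_{ij}$ has zero differential and equals
\begin{equation}\label{e-K}
K_{ij}=\Gamma\bigl(Y,\wedge(\mathrm TM/(\mathrm TC_i+\mathrm TC_j))\otimes\det(\mathrm TC_i/\mathrm TY)\bigr)[-c].
\end{equation}
\item[$iii)$] For each $i$ the following square of $L_\infty$-morphisms, in which $\mathrm p_i$ is the projection, commutes strictly:
\[
\xymatrix{\hT\ar[r]^-{\cU}\ar[d]_{\mathrm r_i}&\CC(\cB)\ar[d]^{\mathrm p_i}\\
\Tp(M,C_i)\ar[r]^-{\cU_i}&\CC(A_i).}
\]
\item[$iv)$] The morphism $\cU$ is a quasi-isomorphism. So is its composition with the projection $\CC(\cB)\to\CC(\cB^\preceq)$, for every total preorder $\preceq$ on $S$.
\end{itemize}
\end{Thm}

Cleanness is needed only for the description \eqref{e-K}. The branes may be tangent to infinite order, or meet in a Cantor set. The same proof gives an algebraic statement.

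\begin{Thm}\label{t-alg}
Let $M$ be a smooth affine variety over a field $k\supset\RR$, and let the $C_i$ be smooth closed subvarieties with $\det\mathrm TC_i$ and $\det\mathrm NC_i$ trivial. Then Theorem~\ref{t-main} holds for regular functions, arbitrary $k$-multilinear cochains and adic completions. Here ``clean'' means that the scheme-theoretic intersection is smooth.
\end{Thm}

This applies to any countable arrangement of affine subspaces. For two linear subspaces $U\prec V$, the space \eqref{e-K} is the space $K$ of \cite{CFFR} up to a shift, and $iii)$ and $iv)$ give the diagram of \cite[Theorem 1.4]{CFFR}. The spaces $A$, $B$, $K$ then need no completion, and the poly-vector fields are completed along $U\cup V$. Our structure maps are defined by a recursion; we do not compare them with the graph formul\ae\ of \cite{CFFR}.

\subsection{Maurer--Cartan elements}
\begin{Cor}\label{c-quant}
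Let $(M,\pi)$ be a Poisson manifold and $(C_i)$ any family of closed submanifolds. There is a curved $A_\infty$-category over $\RR[\![\hbar]\!]$ which deforms a category $\cB$ satisfying $i)$ and $ii)$, and whose endomorphism algebras are the Cattaneo--Felder quantizations $A_i[\![\hbar]\!]$. If the family is of countable type, $\cU$ induces a bijection between equivalence classes of formal Poisson structures in $\hbar\hT[\![\hbar]\!]$ and of curved formal deformations of $\cB$.
\end{Cor}

For the first claim, adjoin $M$ to the family, apply $\cU$ to $\hbar\pi$, and discard the new object. The second claim is the invariance of Maurer--Cartan sets under $L_\infty$-quasi-isomorphisms \cite{K}.

\subsection{The limits of the theorem}
The formul\ae\ of \cite{K,CF,CFFR} are multidifferential, and one might hope for the same here. This is impossible: already for a point in a line, a ternary product of $\cB$ has to be non-local (Proposition~\ref{p-local}). This is why we use continuous cochains. Further, $iv)$ fails for the family of all horizontal and vertical lines in the plane (Proposition~\ref{p-count}).

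\subsection{The method}
We resolve the $\cO_i$ by vector bundles and lift Kontsevich's morphism for $M$ to the resulting DG category. This follows Keller's argument \cite{Keller}; see also \cite{Lo}. Two problems remain.

The first is to identify the restriction of the lift to each object with $\cU_i$. For this we globalize the theorem of \cite{CFFR} for the nested pair $C_i\subset M$. No other configuration of branes requires integrals.

The second is to compute the Hochschild cohomology, which we reduce to a derived double centralizer. Double centralizers are known to be completions under noetherian or weak proregularity hypotheses \cite{DGI,E,PSY}. We prove directly the version needed for smooth functions.

\subsection{Organization of the paper}
Section~\ref{s-not} fixes conventions. Section~\ref{s-def} contains the lemmas on deformations of $A_\infty$-categories. Section~\ref{s-res} treats the category of resolutions and its Hochschild complex, and Section~\ref{s-glob} the globalization. The theorems are proved in Section~\ref{s-main}, and the two counterexamples are given in Section~\ref{s-ex}.

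\section{Notation and conventions}\label{s-not}
Manifolds are second countable and $M$ is connected. Branes are embedded, closed as subsets and of constant dimension. Two branes meet \emph{cleanly} if, near each common point, they are coordinate subspaces in some chart. Formula \eqref{e-K} is read on each component of $Y$.

The algebras, modules and morphism spaces below are bounded complexes of Fr\'echet spaces. We write $\Hom(V_1\otimes\cdots\otimes V_p,W)$ for the continuous multilinear maps. The words ``homotopy equivalence'' and ``contractible'' refer to continuous maps, whereas ``quasi-isomorphism'' and ``acyclic'' ignore the topology. Signs are given by Koszul's rule, and products of graded spaces are taken degreewise. We often use that a map of complexes with complete descending filtrations indexed by $\mathbb N$ is a quasi-isomorphism if it is one on the graded pieces.

A complex of Fr\'echet spaces is \emph{split} if $dhd=d$ for some continuous $h$ of degree $-1$. Equivalently, it is homotopy equivalent to a complex with zero differential. By the open mapping theorem, a continuous quasi-isomorphism of split complexes is a homotopy equivalence. For the sections of a complex of vector bundles, being split is a local property: if $h_a$ are local solutions and $\chi_a$ is a partition of unity, take $h=\sum\chi_ah_a$.

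An $L_\infty$-morphism $\ft\to\mathfrak h$ of DG Lie algebras is a Maurer--Cartan element of $\Hom(\mathrm S^+(\ft[1]),\mathfrak h)$; no continuity is required in $\ft$. Two such morphisms are \emph{homotopic} if they are gauge equivalent. A quasi-isomorphism $\mathfrak h\to\mathfrak h'$ induces a bijection on homotopy classes, by the Goldman--Millson theorem \cite{DR}. If it is also surjective, every $L_\infty$-morphism to $\mathfrak h'$ lifts to $\mathfrak h$, by induction on the Taylor components.

\section{Deformations of $A_\infty$-categories}\label{s-def}
\subsection{Deformations over a graded Lie algebra}
Let $(\cA,\mu)$ be a flat $A_\infty$-category with continuous structure maps. Its Hochschild complex is
\[
\CC(\cA)=\prod_{p\geq0}\ \prod_{i_0,\dots,i_p}\Hom\bigl(\cA_{i_0i_1}[1]\otimes\cdots\otimes\cA_{i_{p-1}i_p}[1],\cA_{i_0i_p}[1]\bigr),
\]
with the Gerstenhaber bracket and the differential $[\mu,\bullet]$. The projections onto $\CC(\cA_{ii})$ and $\CC(\cA^\preceq)$ are morphisms of DG Lie algebras.

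Let $\ft$ be a graded Lie algebra. A \emph{deformation} of $\cA$ over $\ft$ is an $L_\infty$-morphism $\cU\colon\ft\to\CC(\cA)$. Setting $\mu^0=\mu$ and $\mu^n=\cU^n$, we get components
\[
\mu^n_p\colon\mathrm S^n(\ft[1])\otimes\cA[1]^{\otimes p}\to\cA[1],\qquad \mu^0_0=0.
\]
Together with the Chevalley--Eilenberg differential, they define a coderivation $Q$ of $\mathrm S(\ft[1])\otimes\mathrm T(\cA[1])$. The $A_\infty$- and $L_\infty$-relations say that $Q^2=0$; compare \cite{KS}.

A \emph{morphism of deformations} is a coalgebra morphism $F$ over $\mathrm S(\ft[1])$ which is the identity on objects and intertwines the coderivations. It is determined by components $F^n_p$, and we require $F^0_0=0$. Then $F^0$ is an $A_\infty$-functor, and we say that $F$ \emph{extends} $F^0$. We call $F$ \emph{strict} if $F^0_1$ is its only component. The exponential of a gauge transformation between homotopic $L_\infty$-morphisms is an isomorphism of deformations extending the identity.

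A \emph{deformed $A$-$B$-bimodule} is a deformation of the category with two objects associated with an $A_\infty$-$A$-$B$-bimodule \cite[\S3]{CFFR}. It can be pulled back along morphisms of deformed algebras on either side.

\begin{Lem}\label{l-inv}
Let $F\colon(\cA,\cU)\to(\cA',\cU')$ be a morphism of deformations such that $F^0_1$ is a homotopy equivalence on each morphism space. Then $\cU$ is a quasi-isomorphism if and only if $\cU'$ is.
\end{Lem}
\begin{proof}
Let $\CC(\cA,\cA')$ be the complex of coderivations along $F^0$. Composition with $F^0$ gives maps $\CC(\cA)\to\CC(\cA,\cA')\leftarrow\CC(\cA')$. The filtration by $p$ shows that both are quasi-isomorphisms. The part of $Q'F=FQ$ which is linear in $\ft$ says that $F^1$ is a homotopy between the two resulting maps $\ft\to\CC(\cA,\cA')$.
\end{proof}

\subsection{Lifting and transfer}
We give $\mathrm S^n(\ft[1])\otimes\cA[1]^{\otimes p}$ the \emph{weight} $2n+p$. All components of $Q$ and $F$ lower the weight, except for $\mu^0_1$ and $F^0_1$, which preserve it. A subscript $(w)$ denotes the components whose input has weight $w$, and $d$ denotes the differential induced by $\mu^0_1$ on spaces of multilinear maps.

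\begin{Lem}\label{l-lift}
Let $q\colon A'\to A''$ be a strict morphism of deformed algebras with a continuous linear section and contractible kernel. Let $F\colon A\to A''$ be a morphism of deformations. Then every $A_\infty$-morphism $G^0\colon A\to A'$ with $qG^0=F^0$ extends to a morphism of deformations $G$ with $qG=F$.
\end{Lem}
\begin{proof}
Suppose that $G$ has been constructed in weights less than $w$. Choose any lifts of the components of $F$ of weight $w$ with $n\geq1$. The error $\Delta=Q'G-GQ$ satisfies $Q'\Delta+\Delta Q=0$. Hence $\Delta_{(w)}$ is a cocycle with values in $\ker q$, and it vanishes for $n=0$. Subtracting a primitive from $G_{(w)}$ removes it.
\end{proof}

The next lemma is a relative form of Kadeishvili's induction \cite{Ka}.

\begin{Lem}\label{l-transfer}
Let $\cP$ be a deformed $A_\infty$-category and let $f\colon\cB_{ij}\to\cP_{ij}$ be homotopy equivalences. Suppose that each $\cB_{ii}$ is a deformed $A_\infty$-algebra with a morphism of deformations $F_i\colon\cB_{ii}\to\cP_{ii}$ such that $(F_i)^0_1=f$. Then these data extend to a deformed $A_\infty$-category $\cB$ and a morphism of deformations $F\colon\cB\to\cP$ with $F^0_1=f$.
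\end{Lem}
\begin{proof}
The components of $Q_\cB$ and $F$ are prescribed in weight $1$, and in all weights on constant strings of objects $(i,\dots,i)$. For any choice of the other components put $\Theta=Q_\cB^2$ and $\Delta=Q_\cP F-FQ_\cB$. Then
\[
[Q_\cB,\Theta]=0,\qquad Q_\cP\Delta+\Delta Q_\cB=-F\Theta.
\]
Suppose that $\Theta$ and $\Delta$ vanish in weights less than $w$, where $w\geq2$. These identities give $d\Theta_{(w)}=0$ and $d\Delta_{(w)}=-f\Theta_{(w)}$. So $(\Theta_{(w)},\Delta_{(w)})$ is a cocycle with values in the cone of $f$.

Adding $\alpha$ to $\mu_{(w)}$ and $\beta$ to $F_{(w)}$ changes this cocycle by the coboundary $(d\alpha,d\beta-f\alpha)$. The cone is contractible, so we can remove the cocycle, separately on each string of objects. On a constant string it is already zero, and there we take $\alpha=\beta=0$.
\end{proof}

\subsection{Representing a bimodule by a morphism}
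Let $B$ be a unital Fr\'echet algebra in degree $0$. Let $P$ be a bounded complex of finitely generated projective right $B$-modules, and let $K$ be a unital right DG module. The complex of $A_\infty$-module maps is
\[
\Hom^\infty_B(P,K)=\prod_{q\geq0}\Hom(P\otimes B[1]^{\otimes q},K).
\]

\begin{Lem}\label{l-bar}
For any tensor product $V$ of bounded complexes, the inclusion
\[
\Hom(V,\Hom_B(P,K))\to\prod_{q\geq0}\Hom(V\otimes P\otimes B[1]^{\otimes q},K)
\]
is a quasi-isomorphism. If $B=R$ and all complexes are complexes of vector bundles, the same holds for multidifferential maps.
\end{Lem}
\begin{proof}
The finite filtration by internal degree reduces us to the case where $V$, $P$ and $K$ have zero differential. Let $e_a\in P$, $e^a\in\Hom_B(P,B)$ be a finite dual basis. With the usual signs,
\[
(h\phi)(v,x,b_1,\dots,b_{q-1})=\sum_a\phi(v,e_a,e^a(x),b_1,\dots,b_{q-1})
\]
satisfies $dh+hd=1$ for $q\geq1$. The cocycles with $q=0$ are the $B$-linear maps. Finally, $h$ preserves multidifferential maps.
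\end{proof}

If $K$ is an $A_\infty$-$A$-$B$-bimodule, the structure maps with exactly one input $a\in A$ define the derived left action $\mathrm L(a)\in\Hom^\infty_B(K,K)$. The following is a deformed version of the representability argument for $A_\infty$-bimodules, for which see \cite{LM}.

\begin{Lem}\label{l-rep}
Let $A$ be a graded algebra and $E$ a DG algebra, and fix deformations of $A$, $E$ and $B$. Let $P$ and $K$ be as above. Suppose that $P$ is a DG $E$-$B$-bimodule, that the right module $K$ is extended to an $A_\infty$-$A$-$B$-bimodule, and that both bimodules are deformed over the given deformed algebras. Let $\epsilon\colon P\to K$ be a $B$-linear chain map such that
\[
\epsilon_*\colon E\to\Hom_B(P,K),\qquad e\mapsto\epsilon\circ e,
\]
is a homotopy equivalence. Then there is a morphism of deformations $F\colon A\to E$ such that $\epsilon\circ F^0_1(a)$ and $\mathrm L(a)\circ\epsilon$ are cohomologous in $\Hom^\infty_B(P,K)$ for all $a\in A$.
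\end{Lem}
\begin{proof}
We construct $F$ together with a morphism $\phi\colon F^*P\to K$ of deformed $A$-$B$-bimodules. The weight is again $2n+p$, where $p$ counts only the inputs from $A$. We start with $\phi_{(0)}=\epsilon$.

For arbitrary components of $F$, let $Q_F$ be the coderivation of
\[
\mathrm S(\ft[1])\otimes\mathrm T(A[1])\otimes P[1]\otimes\mathrm T(B[1])
\]
given by $Q_A$, $Q_B$ and $\mu_P\circ(F\otimes1\otimes1)$. Put $\Delta=Q_EF-FQ_A$ and $\Xi=Q_K\phi-\phi Q_F$. Since $Q_P^2=0$, the components of $Q_F^2$ are $-\mu_P\circ(\Delta\otimes1\otimes1)$. Moreover
\[
Q_E\Delta+\Delta Q_A=0,\qquad Q_K\Xi+\Xi Q_F=-\phi Q_F^2.
\]

Suppose that $\Delta$ and $\Xi$ vanish in weights less than $w$, where $w\geq1$. The only undeformed operation of $P$ with an input from $E$ is the left action. Therefore
\[
d\Delta_{(w)}=0,\qquad d\,\Xi_{(w)}=\epsilon_*\Delta_{(w)},
\]
where the second $d$ is the full differential on $A_\infty$-module maps. Adding $\alpha$ to $F_{(w)}$ and $\beta$ to $\phi_{(w)}$ changes $(\Delta_{(w)},\Xi_{(w)})$ by $(d\alpha,d\beta-\epsilon_*\alpha)$. Thus, for fixed inputs from $\ft$, the obstruction lies in the cohomology of the cone of
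\[
\Hom(A[1]^{\otimes p},E)\to\prod_q\Hom(A[1]^{\otimes p}\otimes P\otimes B[1]^{\otimes q},K).
\]
This cone is acyclic by the hypothesis and Lemma~\ref{l-bar}, so the induction continues. The last assertion is the equation $\Xi_{(1)}=0$.
\end{proof}

\section{The category of resolutions}\label{s-res}
From now until Section~\ref{s-ex}, the family $(C_i)$ is of countable type. We write $I_i\subset R$ for the ideal of $C_i$, and we identify vector bundles on $M$ with finitely generated projective $R$-modules.

\subsection{Resolutions and morphism spaces}
\begin{Lem}\label{l-res}
Each $\cO_i$ has a finite resolution $\pi_i\colon P_i\to\cO_i$ by vector bundles on $M$, with $P_i^0=R$. The map $\pi_i$ is a homotopy equivalence of Fr\'echet complexes.
\end{Lem}
\begin{proof}
On a tubular neighbourhood $T$ of $C_i$ there is the Koszul resolution, given by the exterior powers of the pull-back of $\mathrm N^*C_i$. We build a resolution on $M$ by trivial bundles, one term at a time. At each stage the kernel sheaf is a vector bundle on $M\smallsetminus C_i$. On $T$ it agrees with a Koszul syzygy up to adding vector bundles, by Schanuel's lemma. So it is generated by finitely many sections on each of these two open sets, and a partition of unity gives finitely many global generators. After $\dim M$ steps the kernel is a vector bundle, and we take it as the last term. Taking global sections is exact.

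Near a point of $C_i$, the complex $P_i$ is homotopy equivalent, through bundle maps, to the Koszul complex of a set of coordinate functions. The latter is split by Hadamard's lemma. Away from $C_i$ the complex $P_i$ is contractible. Hence $P_i$ is split, and $\pi_i$ is a homotopy equivalence.
\end{proof}

Let $\cP$ be the DG category with $\cP_{ij}=\Hom_R(P_j,P_i)$. Its cohomology is the $\Ext$-category of the $\cO_i$.

Let $g\colon L\to L'$ be an $R$-linear chain map which is a homotopy equivalence of Fr\'echet complexes. Then $\Hom_R(P_j,g)$ is also a homotopy equivalence. Indeed, its cone has a finite, degreewise split filtration whose quotients are direct summands of powers of the cone of $g$.

\begin{Lem}\label{l-clean}
If $C_i$ and $C_j$ meet cleanly, then $\cP_{ij}$ is split with cohomology $K_{ij}$. The cohomology algebra of $\cP_{ii}$ is $A_i$.
\end{Lem}
\begin{proof}
By the preceding remark we may replace $\cP_{ij}$ by $\Hom_R(P_j,\cO_i)$. This is a complex of vector bundles on $C_i$, exact away from $Y$. Near a point of $Y$ choose coordinates in which $C_j=\{y=y'=0\}$, the $y'$ vanish on $C_i$, and $y^1,\dots,y^c$ are normal coordinates of $Y$ in $C_i$. The complex is locally equivalent to $\cO_i\otimes\wedge(\partial_y,\partial_{y'})$ with differential $\sum y^a\partial_{y^a}\wedge$. Hence it is split, with local cohomology $C^\infty(Y)\,\partial_{y^1}\cdots\partial_{y^c}\otimes\wedge(\partial_{y'})$.

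It follows that the restriction map
\[
\Ext_R(\cO_j,\cO_i)\to\Ext_R(\cO_j,C^\infty(Y))=\Gamma(Y,\wedge\mathrm NC_j)
\]
is an isomorphism onto the ideal generated by $\det(\mathrm TC_i/\mathrm TY)$. This ideal is $K_{ij}$. The last claim holds because $A_i$ acts on the Koszul resolution by contraction.
\end{proof}

\subsection{The formal neighbourhood as a double centralizer}
The ideals $\fm_Z$ are closed and stable under differential operators. So $\hR=\varprojlim R/\fm_{Z_n}$ is a Fr\'echet algebra on which differential operators act. We put $\hP_i=P_i\otimes_R\hR$.

\begin{Lem}\label{l-flat}
\begin{itemize}
\item[$i)$] The map $P_i\to\hP_i$ is a quasi-isomorphism.
\item[$ii)$] If $Z=C_{i_1}\cup\cdots\cup C_{i_m}$ and $I=I_{i_1}\cdots I_{i_m}$, then $R/\fm_Z=\varprojlim R/I^n$.
\end{itemize}
\end{Lem}
\begin{proof}
Choose $\rho_i\in I_i$ which is positive off $C_i$ and equal to a squared normal distance near $C_i$. If $Z\supset C_i$, multiplication by $\rho_i$ is bijective on $\fm_Z$, by Taylor's formula. On $P_i$ it is $R$-linearly null-homotopic. Hence $P_i\otimes_R\fm_Z$ is acyclic, and $P_i\to P_i\otimes_RR/\fm_{Z_n}$ is a quasi-isomorphism for large $n$. The transition maps are surjective, so $i)$ follows on passing to the limit.

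In $ii)$, division by powers of $\rho_{i_1}\cdots\rho_{i_m}$ shows that $\fm_Z\subset\bigcap I^n$. The opposite inclusion is clear. The ideal $I$ has finitely many generators $g_1,\dots,g_s$ by Lemma~\ref{l-res}. An element of $\varprojlim R/I^n$ is therefore represented by a series $\sum_\nu a_\nu g^\nu$ with $a_\nu\in R$. By Borel's lemma there is $f\in C^\infty(M\times\RR^s)$ with Taylor series $\sum a_\nu t^\nu$ along $t=0$. By Taylor's formula, the function $x\mapsto f(x,g(x))$ maps to the given element.
\end{proof}

Fix a total preorder $\preceq$ and put $\cQ=\cP^\preceq$. The case $\cQ=\cP$ is included. Consider the two-sided bar complex over $R$,
\[
\mathrm{Bar}=\bigoplus_{p\geq0}\ \bigoplus_{i_0\preceq\cdots\preceq i_p}P_{i_0}^\vee\otimes_R\cP_{i_0i_1}[1]\otimes_R\cdots\otimes_R\cP_{i_{p-1}i_p}[1]\otimes_RP_{i_p},
\]
with its evaluation map $\mathrm{Bar}\to R$. For an $R$-module $L$ put $\Cen(L)=\Hom_R(\mathrm{Bar},L)$. Thus $\Cen(R)$ is the derived endomorphism complex, relative to $R$, of the left $\cQ$-module $P=(P_i)$. For one object it is an Amitsur complex, as used for completions in \cite{MNN}.

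\begin{Prop}\label{p-cen}
The natural maps $\hR\to\Cen(\hR)\leftarrow\Cen(R)$ are quasi-isomorphisms.
\end{Prop}
\begin{proof}
For the right-hand map, filter by $p$ and apply Lemma~\ref{l-flat}, $i)$.

Let $G$ be the cone of $\mathrm{Bar}\to R$. Call a module $L$ \emph{good} if $\Hom_R(G,L)$ is acyclic. We must show that $\hR$ is good. Products of good modules are good. Since $G$ consists of projective modules, if two terms of a short exact sequence are good then so is the third. Consequently the limit of a tower of surjections between good modules is good.

Every $\cO_j$-module is good. To see this put $H_i=P_i^\vee\otimes_RP_i$. Regrouping the factors gives
\[
G=R\oplus\bigoplus_{p\geq0}\ \bigoplus_{i_0\preceq\cdots\preceq i_p}H_{i_0}[1]\otimes_R\cdots\otimes_RH_{i_p}[1].
\]
The differential extends the internal differentials and the evaluations $H_i\to R$ by the Leibniz rule. As the preorder is total, $G=G_{\prec j}\otimes_RG_{\sim j}\otimes_RG_{\succ j}$, where the three factors use the indices smaller than, equivalent to and larger than $j$. The middle factor is a tensor algebra, hence a DG algebra. The element $\pi_j\otimes1$ of $H_j\otimes_R\cO_j$ is closed and evaluates to $1$. So the unit of $G_{\sim j}\otimes_R\cO_j$ is a boundary. Therefore $G\otimes_R\cO_j$ has an $\cO_j$-linear contraction, which proves the claim.

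For $I$ as in Lemma~\ref{l-flat}, the module $R/I^n$ has a finite filtration each of whose quotients is killed by some $I_j$. So it is good. By Lemma~\ref{l-flat}, $ii)$, each $R/\fm_{Z_n}$ is good, and hence so is $\hR$.
\end{proof}

\subsection{The Hochschild complex}\label{ss-hoch}
Adjoin to $\cQ$ an object $*$ with endomorphism algebra $R$. Let the morphisms from $*$ to $i$ be $P_i$, with none in the other direction. The Hochschild complex of this category is $\CC(\cQ)\oplus\CC(\cQ,P,R)\oplus\CC(R)$, where
\[
\CC(\cQ,P,R)=\prod_{p,q\geq0}\ \prod_{i_0\preceq\cdots\preceq i_p}\Hom\bigl(\cP_{i_0i_1}[1]\otimes\cdots\otimes\cP_{i_{p-1}i_p}[1]\otimes P_{i_p}\otimes R[1]^{\otimes q},P_{i_0}\bigr)
\]
is a subcomplex. The off-diagonal parts of the differential are chain maps $\lambda$ and $\varrho$ of degree $1$ from $\CC(\cQ)$ and $\CC(R)$ to $\CC(\cQ,P,R)$. They let the value of a cochain act on $P$ from the left and from the right.

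We write $\DD$ in place of $\CC$ when each factor $\Hom$ is replaced by the $R$-module $\mathrm{Diff}$ of multidifferential operators of finite order. We write $\hD$ when it is replaced by $\hR\otimes_R\mathrm{Diff}$.

\begin{Lem}\label{l-keller}
The following maps are quasi-isomorphisms:
\begin{gather*}
\lambda\colon\CC(\cQ)\to\CC(\cQ,P,R)[1],\qquad\lambda\colon\DD(\cQ)\to\DD(\cQ,P,R)[1],\\
\DD(\cQ,P,R)\to\hD(\cQ,P,R).
\end{gather*}
\end{Lem}
\begin{proof}
For the first two, filter by $p$ and use Lemma~\ref{l-bar}. For the third, filter by $p+q$. The graded pieces are products of maps $L\otimes_RP_{i_0}\to L\otimes_R\hP_{i_0}$, where $L$ is a bounded complex of modules of scalar-valued multidifferential operators. These modules are increasing unions of projective modules, hence flat. Now apply Lemma~\ref{l-flat}, $i)$.
\end{proof}

The cochains in $\CC(\cQ,P,R)$ which are $R$-multilinear in their first $p+1$ arguments form a subcomplex. It is the Hochschild complex $\CC(R,\Cen(R))$ of $R$ with coefficients in the symmetric bimodule $\Cen(R)$. So there is a Hochschild--Kostant--Rosenberg (HKR) map
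\[
\hkr\colon\Tp(M)\otimes_R\Cen(R)\to\DD(\cQ,P,R)[1]\subset\CC(\cQ,P,R)[1].
\]
The same formula maps $\Tp(M)\otimes_R\Cen(\hR)$ to $\hD(\cQ,P,R)[1]$.

\begin{Prop}\label{p-hkr}
The map $\hkr\colon\Tp(M)\otimes_R\Cen(R)\to\CC(\cQ,P,R)[1]$ is a quasi-isomorphism.
\end{Prop}
\begin{proof}
The continuous HKR theorem states that $\Tp(M)\to\CC(R)$ is a quasi-isomorphism \cite{Co,Pf,Na}. It extends to coefficients in a bounded complex of vector bundles, by direct summands and a finite filtration. Filtering by $p$, we find that $\hkr$ is a quasi-isomorphism to $\CC(R,\Cen(R))[1]$. It remains to treat the inclusion of $\CC(R,\Cen(R))$ in $\CC(\cQ,P,R)$.

Let $\mathsf M$ be the bar resolution of the left $\cQ$-module $P$ over $\RR$:
\[
\mathsf M_j=\bigoplus_{p\geq0}\ \bigoplus_{j\preceq i_0\preceq\cdots\preceq i_p}\cP_{ji_0}\otimes\cP_{i_0i_1}[1]\otimes\cdots\otimes\cP_{i_{p-1}i_p}[1]\otimes P_{i_p},
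\]
with projective tensor products. Let $\mathsf M'$ be the same resolution with tensor products over $R$. Maps between such direct sums are required to send each summand continuously into finitely many summands. For the filtration by $q$, the graded pieces of our inclusion are the maps
\[
\Hom_\cQ(\mathsf M'\otimes R[1]^{\otimes q},P)\to\Hom_\cQ(\mathsf M\otimes R[1]^{\otimes q},P).
\]
So it suffices to show that the cone $\mathsf W$ of $\mathsf M\to\mathsf M'$ has a $\cQ$-linear contraction.

Insertion of identity morphisms shows that the augmentations of $\mathsf M_j$ and $\mathsf M'_j$ to $P_j$ are homotopy equivalences. Hence each complex $\mathsf W_j$ is contractible. Now filter $\Hom_\cQ(\mathsf M,\mathsf W)$ and $\Hom_\cQ(\mathsf M',\mathsf W)$ by $p$. In the first case the graded pieces are products of complexes $\Hom(V,\mathsf W_j)$. In the second they are products of complexes $\Hom_R(V',\mathsf W_j)$, with $V'$ a bounded complex of vector bundles. All of these are acyclic. Thus $\Hom_\cQ(\mathsf W,\mathsf W)$ is acyclic, and the identity of $\mathsf W$ is a boundary.
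\end{proof}

\section{Globalization for a nested pair of branes}\label{s-glob}
\subsection{The local morphism}\label{ss-local}
Let $X=U\oplus N$, with linear coordinates $x^a$ on $U$ and $y^\nu$ on $N$. Let $T_0$ be the Lie algebra of formal poly-vector fields at $0\in X$, and put
\[
A_0=\widehat{\mathrm S}(U^*)\otimes\wedge N,\qquad K_0=\widehat{\mathrm S}(U^*),\qquad B_0=\widehat{\mathrm S}(X^*).
\]
We use the case $V=X$ of \cite[\S6.2, \S7.1 and Theorem 7.2]{CFFR}; see also \cite[\S3]{CRT} for the description on the quadrant.

\begin{Thm}[Calaque--Felder--Ferrario--Rossi]\label{t-cffr}
There are an $A_\infty$-$A_0$-$B_0$-bimodule structure $\cW_K^0$ on $K_0$ and an $L_\infty$-morphism $\cW=(\cW_A,\cW_K,\cW_B)$ from $T_0$ to the Hochschild complex of the associated category with two objects. The component $\cW_B$ is Kontsevich's morphism. The component $\cW_A$ is the local morphism of Cattaneo and Felder, that is, the Fourier transform followed by Kontsevich's morphism for $U\oplus N^*[1]$.
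\end{Thm}

We need the shape of the formula. For $n\geq0$, the element
\[
\cW^n_K(\gamma_1,\dots,\gamma_n)(a_1,\dots,a_p,k,b_1,\dots,b_q)
\]
is a finite sum over graphs with $2n+p+q-1$ edges. The vertices $\gamma_l$ lie in the open first quadrant, the $a_l$ on the imaginary half-axis, $k$ at the corner and the $b_l$ on the real half-axis. An edge from $u$ to $v$ removes a factor $\partial_{x^a}$ or $\partial_{y^\nu}$ at $u$ and applies this derivative at $v$. In these two cases it carries, respectively, the form
\[
\omega^{+,+}(u,v)=\frac{\mathrm d}{2\pi}\arg\frac{u^2-v^2}{\bar u^2-v^2},\qquad
\omega^{-,+}(u,v)=\frac{\mathrm d}{2\pi}\arg\frac{(u-v)(u-\bar v)}{(u+\bar v)(u+v)}.
\]
A loop at $\gamma_l$ carries a multiple of $\mathrm d\arg u$. It applies a fixed linear combination of the divergence in $x$ and the divergence in $y$, whose coefficients will not matter. One multiplies the results at all vertices, projects to $K_0$, and integrates the product of the forms over the configurations modulo rescaling.

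In particular, the binary components of $\cW^0_K$ are multiplication followed by projection, and for $s\in A_0$ of degree $1$ we have
\begin{equation}\label{e-pair}
\cW^0_K(s,k,b)=\pm k\,\partial_sb|_{y=0}.
\end{equation}

Kontsevich's morphism is equivariant under linear maps. Its components of order $n\geq2$ vanish if all arguments are vector fields, or if one argument is a linear vector field \cite[\S7]{K}. The same integrals give these properties in the graded case \cite[Appendix]{CF}. For the bimodule we need the following analogue.

\begin{Lem}\label{l-linear}
The morphism $\cW$ is $\mathrm{GL}(U)\times\mathrm{GL}(N)$-equivariant. If $\xi\in\mathfrak{sl}(U)\oplus\mathfrak{sl}(N)$ is viewed as a linear vector field, then $\cW^1(\xi)$ is the natural action of $\xi$ on $A_0$, $K_0$ and $B_0$, and $\cW^n(\xi,\gamma_2,\dots,\gamma_n)=0$ for $n\geq2$.
\end{Lem}
\begin{proof}
Equivariance is clear from the formula. For the rest, only $\cW_K$ has to be considered. Let $z$ be the vertex carrying $\xi$. A loop at $z$ contributes zero, since both divergences of $\xi$ vanish. If $z$ and the corner are the only vertices, the remaining graph gives the action of $\xi$ on $K_0$.

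Otherwise we fix the other vertices and integrate first over $z$. There is at most one edge into $z$ and at most one edge out of it, and both are needed to get a $2$-form. They are of the same type, because $\xi$ preserves $U$ and $N$. So it suffices to show that
\[
\int_z\omega(u,z)\wedge\omega(z,v)=0,\qquad\omega\in\{\omega^{+,+},\omega^{-,+}\},
\]
for fixed, possibly equal, points $u,v$ of the closed quadrant.

We have $2\pi\,\omega(u,z)=\mathrm d\arg f(z)$ and $2\pi\,\omega(z,v)=\mathrm d\arg g(z)$, where in the two cases
\begin{align*}
f&=\frac{u^2-z^2}{\bar u^2-z^2},& g&=(z^2-v^2)(z^2-\bar v^2),\\
f&=\frac{(u-z)(\bar u+z)}{(\bar u-z)(u+z)},& g&=\frac{(z-v)(z-\bar v)}{(z+\bar v)(z+v)}.
\end{align*}
The real part of the identity $\mathrm d\log f\wedge\mathrm d\log g=0$ reads
\[
\mathrm d\arg f\wedge\mathrm d\arg g=\mathrm d\bigl(\log|f|\,\mathrm d\log|g|\bigr).
\]
In the first case $|f|=1$ on both half-axes. In the second, $|f|=1$ on the real half-axis and $|g|=1$ on the imaginary one. So the half-axes contribute nothing to Stokes' formula. An arc of radius $\varepsilon$ around a zero or a pole contributes $O(\varepsilon\log\varepsilon)$. The contribution of a large arc tends to $0$, since $f(\infty)=1$.
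\end{proof}

\subsection{Fedosov resolutions}\label{ss-fed}
We recall the globalization procedure of \cite{D} and \cite[A.9]{CF}. Let $w\colon W\to M$ be a smooth map. A \emph{family of charts} over $W$ is a smooth family $\varphi$ of $\infty$-jets of maps $(\mathrm T_{w(t)}M,0)\to(M,w(t))$, $t\in W$, whose differentials are the identity. We underline a fibre to denote the associated bundle over $W$.

The charts identify $\underline{B_0}$, $\underline{T_0}$ and $\underline{\DD(B_0)}$ with pull-backs of jet bundles. These bundles therefore carry a flat connection $\nabla$. In a local frame $\nabla=\mathrm d+\alpha$, where $\alpha$ is a Maurer--Cartan $1$-form with values in formal vector fields. Taylor expansion $\tau$ sends functions, poly-vector fields and multidifferential operators to flat sections. We write $\sigma$ for the map which keeps the part of form degree $0$ and evaluates at the origin of the fibre.

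Extend $\cW_B$ multilinearly over forms and twist it:
\begin{equation}\label{e-twist}
(\cW_B^\varphi)^n(\gamma_1,\dots,\gamma_n)=\sum_{m\geq0}\frac1{m!}\cW_B^{m+n}(\alpha,\dots,\alpha,\gamma_1,\dots,\gamma_n).
\end{equation}
The sum is finite. A change of frame transforms $\alpha$ linearly and adds a form with values in linear vector fields. So Kontsevich's properties make \eqref{e-twist} independent of the frame. The composition $\cW_B^\varphi\circ\tau$ is a deformation of the DG algebra
\[
\cR_\varphi=(\Omega(W,\underline{B_0}),\nabla),
\]
and pull-back in $W$ is a strict morphism of deformations. If $w(W)\subset C_i$, this deformation is defined over $\hT$.

Now let $C$ be a brane. Fix a tubular neighbourhood, so that $\mathrm T_cM=\mathrm T_cC\oplus\mathrm N_cC$ for $c\in C$. A family of charts over $C$ is \emph{adapted} if it consists of jets of vector bundle isomorphisms from $\mathrm T_cC\times\mathrm N_cC$ to $\mathrm NC$. Connections on $\mathrm TC$ and $\mathrm NC$ give such a family. For adapted charts,
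\[
\alpha=v^a(x)\partial_{x^a}+h^\nu_\kappa(x)y^\kappa\partial_{y^\nu},
\]
and the Fourier transform of $\alpha$ is again a vector field. We obtain in the same way a DG algebra $\cA_\varphi=(\Omega(C,\underline{A_0}),\nabla)$ and a twisted morphism $\cW_A^\varphi$.

Put $A=\Gamma(C,\wedge\mathrm NC)$. The resolution theorem of \cite[\S3]{D} and \cite[A.9]{CF} says that the maps
\[
\tau\colon C^\infty(C)\to\Omega(C,\underline{K_0}),\qquad\tau\colon\DD(A)\to\Omega(C,\underline{\DD(A_0)})
\]
are quasi-isomorphisms. This includes the case $C=M$. The contraction is obtained by an iteration in the fibre degree, and each of its Taylor coefficients is a differential operator on $C$. In particular the first map is a homotopy equivalence.

\begin{Def}\label{d-rel}
A \emph{relative formality morphism} for $C$ is an $L_\infty$-morphism $\cU_C\colon\Tp(M,C)\to\DD(A)\subset\CC(A)$ such that $\tau\circ\cU_C$ is homotopic to $\cW_A^\varphi\circ\tau$, for some tubular neighbourhood and adapted family $\varphi$.
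\end{Def}

Such morphisms exist by the resolution theorem, and this is the construction of \cite{CF}. By definition, $\tau\colon A\to\cA_\varphi$ extends to a morphism of deformations.

\begin{Prop}\label{p-ambient}
There is an $L_\infty$-morphism $\cV_*\colon\hT\to\hD(R)$, and hence a deformation of $\hR$, with the following properties. Its first component induces the HKR map in cohomology. For every $i$ and every family of charts $\varphi$ over $C_i$, the map $\tau\colon\hR\to\cR_\varphi$ extends to a morphism of deformations.
\end{Prop}
\begin{proof}
Choose a family of charts $\psi$ over $M$. Extend scalars from $R$ to $\hR$ in each Taylor coefficient of the Fedosov complexes, and denote the results by $\widehat\Omega$. The connection, the contraction and \eqref{e-twist} are coefficientwise differential operators, so they extend. Thus $\tau\colon\hD(R)\to\widehat\Omega(M,\underline{\DD(B_0)})$ is a quasi-isomorphism. Choose $\cV_*$ such that $\tau\circ\cV_*$ is homotopic to $\cW_B^\psi\circ\tau$.

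The chain map $\Phi\mapsto\sigma\circ\Phi\circ(\tau\otimes\cdots\otimes\tau)$ is left inverse to $\tau$. It kills the terms with $m>0$ in \eqref{e-twist}. Since $\cW^1_B$ is the HKR map, the first claim follows.

The homotopy extends $\tau\colon\hR\to\widehat\Omega(M,\underline{B_0})$ to a morphism of deformations. Pulling forms back to $C_i$ proves the second claim for $\varphi_0=\psi|_{C_i}$. For a general $\varphi$, consider the family over $C_i\times[0,1]$ given by
\[
\widetilde\varphi_t=\varphi_0\circ\bigl((1-t)\,\mathrm{id}+t\,\varphi_0^{-1}\circ\varphi\bigr).
\]
The complex $\cR_{\widetilde\varphi}$ is the de Rham complex of a flat jet bundle pulled back from $C_i$. So the restriction $\cR_{\widetilde\varphi}\to\cR_{\varphi_0}$ has a continuous section, and integration in $t$ contracts its kernel. By Lemma~\ref{l-lift}, the map $\tau\colon\hR\to\cR_{\widetilde\varphi}$ extends to a morphism of deformations. Restrict it to $t=1$.
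\end{proof}

\subsection{The global bimodule}
\begin{Prop}\label{p-bimod}
Deform $A_i$ by $\cU_i\circ\mathrm r_i$ and $\hR$ by $\cV_*$. There is a deformed $A_i$-$\hR$-bimodule $\cK$ whose undeformed part has the following properties.
\begin{itemize}
\item[$i)$] As a right $\hR$-module, $\cK$ is a unital DG module. There are $\hR$-linear chain maps $\iota\colon\cO_i\to\cK$ and $\sigma\colon\cK\to\cO_i$ such that $\sigma\iota=1$ and $\iota$ is a homotopy equivalence.
\item[$ii)$] For $f\in A_i^0$, the map $\sigma\mathrm L(f)\iota$ is multiplication by $f$. For $s\in A_i^1$, the only component of $\sigma\mathrm L(s)\iota$ is $(k,r)\mapsto\pm k\,\partial_sr|_{C_i}$. Here $\partial_s$ differentiates along the fibres of the tubular neighbourhood.
\end{itemize}
\end{Prop}
\begin{proof}
Let $\varphi$ be the adapted family defining $\cU_i$. Choose metrics on $\mathrm TC_i$ and $\mathrm NC_i$, and use only orthonormal frames. The inhomogeneous term in the transformation law of $\alpha$ then lies in $\mathfrak{sl}(U)\oplus\mathfrak{sl}(N)$. By Lemma~\ref{l-linear}, twisting all of $\cW$ by $\alpha$ gives a result independent of the frame. Therefore
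\[
\mathrm d+\sum_{m\geq0}\frac1{m!}\cW_K^m(\alpha,\dots,\alpha)
\]
is an $A_\infty$-$\cA_\varphi$-$\cR_\varphi$-bimodule structure on $\cK=\Omega(C_i,\underline{K_0})$, and $\cW^\varphi\circ\tau$ deforms it over $\hT$. All its components are continuous, being finite sums of differential operators. We pull it back along the morphisms of deformations $A_i\to\cA_\varphi$ and $\hR\to\cR_\varphi$ given by Definition~\ref{d-rel} and Proposition~\ref{p-ambient}. Both extend $\tau$.

Consider an undeformed structure map with no input from $A_i$ and $q$ inputs from $\hR$. A graph with $m$ copies of $\alpha$ must have $2m+q-1$ edges. Edges start only at these copies, at most one at each. Hence $m+q\leq1$. The case $q=1$ gives the usual right action. The case $m=1$ gives the differential $\nabla+\eta$, where $\eta\in\Omega^1(C_i,\underline{K_0})$ is the contribution of the loop.

This differential squares to zero, so $\nabla\eta=0$. By the resolution theorem, $\eta=-\nabla g$ for a section $g$ with $\sigma g=0$. Multiplication by $e^g$ is an isomorphism from $(\cK,\nabla)$ to $(\cK,\nabla+\eta)$. So $\iota(k)=e^g\tau(k)$ satisfies $i)$.

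Finally, $\sigma$ kills every term containing $\alpha$. Thus $ii)$ follows from the description of $\cW^0_K$ and from \eqref{e-pair}. The other components vanish for degree reasons.
\end{proof}

\section{Formality for a family of branes}\label{s-main}
\subsection{The construction}
We prove $i)$--$iii)$ of Theorem~\ref{t-main} in three steps.

\emph{Step 1: the deformation of $\cP$.} With the notation of Subsection~\ref{ss-hoch}, put
\[
\mathfrak G=\DD(\cP)\oplus\hD(\cP,P,R)\oplus\hD(R).
\]
This is a DG Lie algebra of continuous cochains on the category obtained from $\cP$ by adjoining an object $*$, with endomorphisms $\hR$ and with $\hP_i$ as the morphisms from $*$ to $i$. The kernel of the projection $\mathfrak G\to\hD(R)$ is, up to a shift, the cone of
\[
\DD(\cP)\xrightarrow{\lambda}\DD(\cP,P,R)[1]\to\hD(\cP,P,R)[1].
\]
It is acyclic by Lemma~\ref{l-keller}. So $\cV_*$ lifts to an $L_\infty$-morphism $\cV\colon\hT\to\mathfrak G$. Its component $\cV_\cP$ in $\DD(\cP)$ is a deformation of $\cP$. Its restriction to the objects $i$ and $*$ makes $\hP_i$ a deformed $\cP_{ii}$-$\hR$-bimodule.

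\emph{Step 2: comparison on one object.} Let $\cK$ be the bimodule of Proposition~\ref{p-bimod}, and put $\epsilon=\iota\circ\pi_i\colon\hP_i\to\cK$. The map $\epsilon_*$ is the composition
\[
\cP_{ii}\to\Hom_R(P_i,\cO_i)\to\Hom_R(P_i,\cK)=\Hom_{\hR}(\hP_i,\cK).
\]
It is a homotopy equivalence, by the remark before Lemma~\ref{l-clean}. Lemma~\ref{l-rep} gives a morphism of deformations $F_i\colon A_i\to\cP_{ii}$. We claim that $f_i=(F_i)^0_1$ is a homotopy equivalence.

Apply $\sigma$ to the last assertion of Lemma~\ref{l-rep}. It shows that $\pi_if_i(a)$ and $\sigma\mathrm L(a)\iota\pi_i$ are cohomologous in $\Hom^\infty_{\hR}(\hP_i,\cO_i)$. By Lemmas~\ref{l-bar} and~\ref{l-clean}, the cohomology of this complex is $\mathrm H(\cP_{ii})=A_i$. Proposition~\ref{p-bimod}, $ii)$, now shows that $\mathrm H(f_i)$ is the identity in degree $0$.

For $s\in A_i^1$, consider the cochain $\beta\colon\hP_i^0=\hR\to\cO_i$ given by $\beta(r)=\partial_sr|_{C_i}$. Up to signs, its coboundary has two components. The first is
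\[
(r,r')\mapsto\beta(rr')-\beta(r)r'=r\,\partial_sr'|_{C_i},
\]
which is $\pm\sigma\mathrm L(s)\iota\pi_i$. The second is $\beta\circ d\colon\hP_i^{-1}\to\cO_i$, which represents $s$ in $\Ext^1_R(\cO_i,\cO_i)=\Hom_R(I_i/I_i^2,\cO_i)$. So $\mathrm H(f_i)$ is plus or minus the identity in degree $1$.

The map $\mathrm H(f_i)$ is multiplicative, and $A_i$ is generated in degrees $0$ and $1$. Hence $f_i$ is a quasi-isomorphism. Since $\cP_{ii}$ is split, it is a homotopy equivalence.

\emph{Step 3: the category $\cB$.} Put $\cB_{ii}=A_i$. For $i\neq j$ put $\cB_{ij}=K_{ij}$ if the intersection is clean, and $\cB_{ij}=\cP_{ij}$ otherwise. Step 2 and Lemma~\ref{l-clean} give homotopy equivalences $\cB_{ij}\to\cP_{ij}$. Lemma~\ref{l-transfer} yields an $A_\infty$-category $\cB$, a deformation $\cU\colon\hT\to\CC(\cB)$ and a morphism of deformations
\[
F\colon(\cB,\cU)\to(\cP,\cV_\cP).
\]
On the object $i$ the deformed structure is the prescribed one, namely the algebra $A_i$ with $\cU_i\circ\mathrm r_i$. This proves $i)$, $ii)$ and $iii)$.

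\subsection{The morphism $\cU$ is a quasi-isomorphism}
Fix a total preorder, possibly the one in which all objects are equivalent, and put $\cQ=\cP^\preceq$. Let $\cV_\cQ$ be the projection of $\cV_\cP$ to $\CC(\cQ)$. The morphism $F$ restricts to a morphism $\cB^\preceq\to\cQ$. By Lemmas~\ref{l-inv} and~\ref{l-keller}, it suffices to show that
\[
\lambda\circ\cV^1_\cQ\colon\hT\to\CC(\cQ,P,R)[1]
\]
is a quasi-isomorphism.

Let $\gamma\in\hT$ be homogeneous. The element $\cV^1(\gamma)$ is a cocycle of $\mathfrak G$. So $\lambda\cV_\cQ^1(\gamma)$ is cohomologous in $\hD(\cQ,P,R)$ to $-\varrho\cV^1_*(\gamma)$. By Proposition~\ref{p-ambient}, the latter is cohomologous to $\pm\hkr(\gamma)$, where $\gamma$ is viewed in $\Tp(M)\otimes_R\Cen(\hR)$.

The module $\Tp(M)$ is projective. By Proposition~\ref{p-cen}, there is a cocycle $\gamma'\in\Tp(M)\otimes_R\Cen(R)$ whose image is cohomologous to $\gamma$, and $\gamma\mapsto[\gamma']$ is an isomorphism onto the cohomology. The cocycles $\lambda\cV_\cQ^1(\gamma)$ and $\pm\hkr(\gamma')$ both lie in $\DD(\cQ,P,R)$, and they become cohomologous in $\hD(\cQ,P,R)$. By Lemma~\ref{l-keller} they are cohomologous in $\DD(\cQ,P,R)$, and hence in $\CC(\cQ,P,R)$. Proposition~\ref{p-hkr} now gives $iv)$. This completes the proof of Theorem~\ref{t-main}.\qed

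\subsection{The algebraic case}
\begin{proof}[Proof of Theorem~\ref{t-alg}]
Now $R=k[M]$ and $\hR=\varprojlim R/J_n$, where $J_n=I(Z_n)^n$. We drop all continuity conditions, so that every complex is split. We list the changes in the proof.

Lemma~\ref{l-res} holds because $R$ is regular. The local computation in Lemma~\ref{l-clean} is made in completed local rings, where a clean pair is a pair of coordinate subspaces.

For Lemma~\ref{l-flat}, $i)$, fix $n$ and $l>0$. By the Artin--Rees lemma, the map $\mathrm{Tor}_l^R(\cO_i,R/I(Z_n)^m)\to\mathrm{Tor}_l^R(\cO_i,R/J_n)$ is zero for large $m$. Since $J_m\subset I(Z_n)^m$, the tower $\mathrm{Tor}^R_l(\cO_i,R/J_n)$ is pro-zero. For $l=0$ it is eventually constant with value $\cO_i$. So $P_i\to\hP_i$ is a quasi-isomorphism. Part $ii)$ of that lemma is not needed, because $R/J_n$ is killed by a product of the ideals $I_j$ and is therefore good. Proposition~\ref{p-hkr} uses the classical HKR theorem.

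In Section~\ref{s-glob}, connections and formal tubular neighbourhoods exist because the varieties are smooth and affine. The interval $[0,1]$ is replaced by the affine line. Orthonormal frames are replaced by Zariski-local frames of determinant $1$ with respect to fixed trivializations of $\det\mathrm TC_i$ and $\det\mathrm NC_i$. This is the only use of the hypothesis on determinants. The rest of the proof is unchanged.
\end{proof}

\section{Two counterexamples}\label{s-ex}
\subsection{Locality}
Let $M=C_1=\RR$, with coordinate $x$, and let $C_2=\{0\}$. By $i)$ and $ii)$,
\[
\cB_{11}=C^\infty(\RR),\qquad\cB_{22}=\RR\oplus\RR\theta,\qquad\cB_{21}=\RR a,\qquad\cB_{12}=\RR b,
\]
with $|a|=0$ and $|b|=|\theta|=1$. Call an operation \emph{local} if its value at a point depends only on the germs of its arguments at that point.

\begin{Prop}\label{p-local}
Consider a flat $A_\infty$-structure on these spaces with $\mu_1=0$ and
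\[
\mu_2(a,x)=0,\qquad\mu_2(a,b)\neq0,\qquad\mu_3(\theta,a,x)\neq0.
\]
Then $\mu_3$ is not local. The category of Theorem~\ref{t-main} satisfies these conditions.
\end{Prop}

The first and the third condition hold for the bimodule of \cite{CFFR}, by \eqref{e-pair}. So that bimodule has no local extension to morphisms in both directions in which composition is the Yoneda product.

\begin{proof}
We have $\mu_2(b,a)=0$ for degree reasons, and $\mu_3(a,b,a)\in\RR a$. So the $A_\infty$-relation for $(a,b,a,x)$ reduces to
\[
\mu_3(\mu_2(a,b),a,x)=\pm\mu_2(a,\mu_3(b,a,x)).
\]
Hence the function $\mu_3(b,a,x)$ is non-zero. But $a$ and $b$ are supported at $0$. If $\mu_3$ were local, this smooth function would vanish away from $0$, and so everywhere.

For the last claim take $P_1=R$ and $P_2=R\psi\oplus R$ with $d\psi=x$. Let $a$ be the inclusion of $R$, let $b=\partial_\psi$, and let $\theta=ab$. Then $ax=d\psi$, $\theta a=0$ and $\theta\psi=a$. So the Massey product $\langle\theta,a,x\rangle$ equals $\pm a$. It has no indeterminacy, and it therefore equals $\pm\mu_3(\theta,a,x)$ in every minimal model of $\cP$.
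\end{proof}

\subsection{Countability}
Let $S$ consist of all horizontal and all vertical lines in $\RR^2$. Declare parallel lines equivalent, and horizontal lines smaller than vertical ones. All intersections are clean. There are no morphisms between distinct parallel lines, and $K_{hv}$ is one-dimensional for $h$ horizontal and $v$ vertical.

\begin{Prop}\label{p-count}
For this family and preorder, no pair $(\cB,\cU)$ satisfies all of $i)$--$iv)$ in Theorem~\ref{t-main}.
\end{Prop}
\begin{proof}
The map $\hT\to\prod_i\Tp(M,C_i)$ is injective. Each $\cU_i$ is a quasi-isomorphism, by Theorem~\ref{t-main} for one brane. So $iii)$ and $iv)$ would imply that $\CC(\cB^\preceq)\to\prod_i\CC(A_i)$ is injective in cohomology. We show that it is not.

Let $f\colon\RR^2\to\RR$ be an arbitrary function. Let $\phi_f$ be the unary cochain which is zero on each $A_i$ and multiplies $K_{hv}$ by $f(h\cap v)$. Every operation of $\cB^\preceq$ belongs either to one algebra $A_i$ or to one bimodule $K_{hv}$. So $\phi_f$ is a cocycle, and it projects to zero in each $\CC(A_i)$. Suppose that it is a coboundary. Since $\mu_1=0$, the components without inputs of a primitive give smooth functions $g_y$ and $g'_x$ on $\RR$ such that
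\[
f(x,y)=g_y(x)-g'_x(y)\qquad\text{for all }x,y.
\]

There are only continuum many sequences of smooth functions on $\RR$. List them as $(e^x_n)_{n\geq1}$, $x\in\RR$, and choose $f$ with $f(x,1/n)=e^x_n(x)+n$. If $\phi_f$ were a coboundary, there would be an $x$ with $g_{1/n}=e^x_n$ for all $n$. Then $g'_x(1/n)=-n$, which contradicts the continuity of $g'_x$ at $0$.
\end{proof}

\end{document}
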